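\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Rmk}{Remark}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frakO}{\mathfrak{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\qf}[1]{\left\langle #1 \right\rangle}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\pge}{\succcurlyeq}

\title[$n$-Universal Hermitian Lattices]{The minimal rank of $n$-universal Hermitian lattices over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_n(E)$ be the least rank of a positive definite Hermitian lattice that represents all those of rank $n$ over the imaginary quadratic field $E$ of discriminant $-D$. We prove that, for fixed $n$ and $D\to\infty$, the exponent $\log u_n(E)/\log D$ is
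$\frac{n^2+3n-2}{4}+\frac1{2n}+O(n^{-2})+o(1)$, with an absolute $O$-constant.
\end{abstract}

\maketitle

\section{Introduction}

A positive definite integral lattice is \emph{$n$-universal} when every positive definite integral lattice of rank $n$ embeds in it. Over $\Z$, the sum of $n+3$ squares has this property for $n\le5$, by the theorems of Lagrange, Mordell and Ko. For larger $n$ no sum of squares has it, and the first problem is to find how many variables are needed. Oh \cite{Oh} solved this problem for $n\le10$. Over number fields one also asks how the answer grows with the discriminant.

For Hermitian lattices over an imaginary quadratic field $E$ of discriminant $-D$, this question was taken up by Kim and Park \cite{KP}. Write $u_n(E)$ for the minimal rank. They classified the $2$-universal lattices of ranks $3$ and $4$ and showed that $\sqrt D\ll u_2(E)\le 3h(I_3)$, where $h(I_3)$ is the class number of $\qf{1,1,1}$. The upper bound is obtained by adding up all the classes in a genus. Local and indefinite $n$-universal Hermitian lattices are treated by Hu and Lourdeaux \cite{HL}. For quadratic lattices over totally real fields, Tinkov\'a and Yatsyna \cite{TY} bounded the minimal rank by means of additively indecomposable forms. Park, Visser, Yatsyna and Yoon \cite{PVYY} bounded it on both sides by counting unimodular lattices, and so found two terms of its logarithm for a fixed field as $n\to\infty$. In the Hermitian case, such a count gives
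\begin{equation}\label{old}
D^{n(n+1)/4-\eps}\ll_{n,\eps} u_n(E)\ll_{n,\eps} D^{(n+1)(n+2)/4+\eps}.
\end{equation}
The two exponents differ by $(n+1)/2$.

We reduce this gap to $O(n^{-2})$. Put
\[
\vartheta_n:=\frac{n^2+3n-2}{4}+\frac1{2n+2}.
\]
We prove, unconditionally and for all imaginary quadratic fields, that
\[
D^{\vartheta_n-220/n^2-\eps}\ll_{n,\eps} u_n(E)\ll_{n,\eps} D^{\vartheta_n+\eps}.
\]
The upper bound holds for every $n\ge2$ (Theorem \ref{upper}, section \ref{sec:cover}), and the lower bound for every $n\ge500$ (Theorem \ref{main}, section \ref{sec:main}). Thus the genus construction always loses a power of $D$, and for large $n$ the loss is very nearly $D^{1-1/(2n+2)}$. We do not determine the term of order $n^{-2}$, nor the exponent for small $n$.

The upper bound comes from a random selection of unimodular lattices of rank $n+1$. For the lower bound we use maximal lattices of volume a little less than $\sqrt D$. Unlike unimodular lattices, these need not split a lattice that represents them. We show that there are many of them (section \ref{sec:inert}), that typical ones can only be arranged in mutually orthogonal clusters of rank at most $n+1$ (section \ref{sec:pairs}), and that the clusters are small (section \ref{sec:theta}).

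\section{Notations and Symbols}

Let $\frakO$, $h$ and $\chi$ be the ring of integers, the class number and the quadratic character of $E$. A \emph{lattice} is a finitely generated $\frakO$-module $L$, free or not, in a positive definite Hermitian space over $E$. The form is denoted by $H$, the space spanned by $L$ by $EL$, and we put $H(x)=H(x,x)$. The dual of $L$ is $L^\#=\{x\in EL:H(x,L)\subseteq\frakO\}$. We call $L$ \emph{integral} if $L\subseteq L^\#$ and \emph{unimodular} if $L=L^\#$. A sublattice $Y$ of $L$ is \emph{primitive} if $Y=L\cap EY$.

\begin{Def}
An integral lattice is \emph{$n$-universal} if every integral lattice of rank $n$ embeds in it isometrically. The least rank of such a lattice is $u_n(E)$.
\end{Def}

Implied constants may depend on $n$ and $\eps$, but not on $E$, and we may assume that $D$ is large. We write $A\ple B$ if $A\ll D^\eps B$ for every $\eps>0$. By Siegel's theorem, $1\ple L(1,\chi)\ple1$ and $\sqrt D\ple h\ple\sqrt D$. Our constants are therefore not effective.

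The \emph{volume} of $L=\fa_1v_1\oplus\dots\oplus\fa_mv_m$ is the rational number
\[
d(L)=N(\fa_1\cdots\fa_m)\det(H(v_i,v_j)).
\]
It is a positive integer if $L$ is integral. As a $\Z$-lattice with the inner product $\operatorname{Re}H$, $L$ has covolume $(\sqrt D/2)^md(L)$. The usual properties of covolumes give $d(L^\#)=1/d(L)$, and $d(L')=[L:L']\,d(L)$ for a sublattice $L'$ of finite index. If $Y$ is primitive in $L$, the projection of $L$ to $Y^\perp$ has volume $d(L)/d(Y)$ and its dual is $L^\#\cap Y^\perp$. For any two sublattices $Y,Y'$ of $L$,
\begin{equation}\label{submod}
d(Y+Y')\,d(Y\cap Y')\le d(Y)\,d(Y').
\end{equation}
A lattice of rank one is determined up to isometry by its ideal class and its volume. We identify the class group $\Cl$ with the group of unimodular lattices of rank one under $\otimes$.

\begin{Def}
An integral lattice is \emph{maximal} if it is contained in no other integral lattice of the same rank. A positive integer is \emph{admissible} if it is a product of distinct primes inert in $E$, the empty product included.
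\end{Def}

\begin{Lem}\label{maximal}
An integral lattice $L$ is maximal if and only if $d=d(L)$ is admissible. In that case $L^\#/L\cong\frakO/d\frakO$, and if $g$ generates this module then $dH(g)$ is an integer prime to $d$.
\end{Lem}

\begin{proof}
Let $L$ be maximal, and let $x\in L^\#\setminus L$ satisfy $\mathfrak px\subseteq L$ for a prime ideal $\mathfrak p$. Then $H(x)\in\mathfrak p^{-1}\cap\Q$, while $H(x)\notin\Z$ by maximality. So $\mathfrak p=p\frakO$ with $p$ inert. We cannot have $x=px'$ with $x'\in L^\#$, since then $H(x)=H(px,x')\in\Z$. Hence the $p$-part of $L^\#/L$ is a vector space over $\mathbb F_{p^2}$ on which $pH$ induces an anisotropic Hermitian form. It therefore has dimension one. Conversely, the index of $L$ in a larger integral lattice is the norm of a proper ideal and divides $d$, so $d$ is not admissible.
\end{proof}

We use the Minkowski--Siegel mass formula in the following form (see \cite{GY,HK}). For a genus of maximal lattices of rank $m$ and volume $d$,
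\[
\sum_L\frac1{\#\operatorname{Aut}L}=C_m\,D^{m(m+1)/4}\,d^{m-1}\prod_{j=1}^mL(j,\chi^j)\prod_{p\mid Dd}c_p,
\]
where $C_m$ and the local factors $c_p$ lie between two positive constants depending only on $m$. No formula for $c_2$ is needed here, as there are only finitely many possibilities for $E\otimes\Q_2$ and $L\otimes\Z_2$.

\begin{Lem}\label{count}
Let $m\le n+1$, and let $d$ and $y$ be at most a fixed power of $D$.
\begin{enumerate}
\item If $d$ is admissible, the number of classes of maximal lattices of rank $m$ and volume $d$ is both $\ple$ and $\pge D^{m(m+1)/4}d^{m-1}$.
\item The number of classes of integral lattices of rank $m$ and volume at most $y$ is $\ple D^{m(m+1)/4}y^m$.
\end{enumerate}
\end{Lem}

\begin{proof}
Finite subgroups of $GL_{2m}(\Z)$ have bounded order, so a class number is comparable to the mass. There is at least one genus in (1), that of $\qf{1,\dots,1,d}$. There are $\ple1$ genera, since there is one local class at each $p\nmid D$ and a bounded number at each $p\mid D$. This gives (1). Every integral lattice has finite index in a maximal one. The sublattices of index $q$ in a lattice of rank $m$ are counted by the coefficients of $\prod_{j=0}^{m-1}\zeta_E(s-j)$, so there are $O(q^{m-1+\eps})$ of them. This gives (2).
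\end{proof}

\section{Covering Method}\label{sec:cover}

\begin{Def}
A nonzero integral lattice is \emph{additively indecomposable} if its form is not the sum of two nonzero integral positive semi-definite Hermitian forms.
\end{Def}

It is enough to represent these lattices. We need this with a loss independent of $E$, and we borrow a parity argument from the theory of integer cones \cite{ES}.

\begin{Lem}\label{copies}
If $L$ represents all additively indecomposable lattices of rank at most $n$, then the orthogonal sum of $2^{n^2+2}$ copies of $L$ is $n$-universal.
\end{Lem}

\begin{proof}
Let $\ell$ be integral of rank $n$. The integral Hermitian forms on $\ell$ make up a group $\Z^{n^2}$, on which we fix a Euclidean norm. Write $H=H_1+\dots+H_s$ with nonzero integral semi-definite $H_i$, with $s$ as large as possible and, subject to this, with $\sum\|H_i\|^2$ as small as possible. Each $H_i$ makes the quotient of $\ell$ by its radical an additively indecomposable lattice. Two distinct $H_i$ cannot be congruent modulo $2$, for we could replace both by their average. So at most $2^{n^2}$ distinct forms occur. Now write the multiplicity of each as a sum of four squares.
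\end{proof}

\begin{Lem}\label{indec}
Let $\ell$ be additively indecomposable of rank $n\ge2$. Then $d(\ell)\ll D^{n/2}$, and $\ell$ has $O(1)$ embeddings in any integral lattice $U$ of rank $n+1$.
\end{Lem}

\begin{proof}
The first part is Mordell's argument (compare \cite{TY}). If $0\ne x\in\ell^\#$ and $H(x)\le1$, then $|H(y,x)|^2$ and $H(y)-|H(y,x)|^2$ decompose $H(y)$. So there is no such $x$, and Minkowski's theorem bounds $d(\ell)$. Next let $f,f'$ be embeddings congruent modulo $2\Hom(\ell,U)$. Then
\[
H=H\circ\tfrac12(f+f')+H\circ\tfrac12(f-f'),
\]
so $f'=\pm f$. There are $2^{2n(n+1)}$ congruence classes.
\end{proof}

\begin{Lem}\label{glue}
Every maximal lattice $\ell$ embeds in a unimodular lattice of rank $\rank\ell+1$. If $\ell$ is moreover additively indecomposable of rank $n\ge2$, then $\gg h\,d(\ell)$ classes of such lattices represent $\ell$.
\end{Lem}

\begin{proof}
Let $d=d(\ell)$, and let $N$ be one of the $h$ lattices of rank one and volume $d$. Let $g$ and $g'$ generate $\ell^\#/\ell$ and $N^\#/N$. By Lemma \ref{maximal} there are $\prod_{p\mid d}(p+1)\ge d$ residues $t\in\frakO/d\frakO$ with $H(g+tg')\in\Z$. Each gives a different unimodular lattice
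\[
U=(\ell\perp N)+\frakO(g+tg'),
\]
in which $N$ is the orthogonal complement of $\ell$. As $N$ has at most six automorphisms, we get at least $hd/6$ non-isomorphic pairs consisting of $U$ and an embedding $\ell\to U$. Apply Lemma \ref{indec}.
\end{proof}

\begin{Thm}\label{upper}
For every $n\ge2$ and $\eps>0$ we have $u_n(E)\ll D^{\vartheta_n+\eps}$.
\end{Thm}

\begin{proof}
By Lemma \ref{copies}, it suffices to list $\ple D^{\vartheta_n}$ integral lattices of rank at most $n+1$ such that every additively indecomposable lattice $\ell$ of rank at most $n$ embeds in one of them. We may assume that $\ell$ is maximal, because an integral lattice containing $\ell$ with finite index is again additively indecomposable. Put $X_0=D^{n/(2n+2)}$.

First we list all integral lattices of rank at most $n$ and volume at most $X_0$. There are $\ple D^{n(n+1)/4}X_0^n=D^{\vartheta_n}$ of them. By Lemma \ref{glue}, only the $\ell$ of rank $n$ with $d(\ell)>X_0$ remain. By Lemmas \ref{count} and \ref{indec}, these fall into $D^{O(1)}$ classes.

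Let $R$ be the number of classes of unimodular lattices of rank $n+1$, and draw $s$ of these classes uniformly and independently. By Lemma \ref{glue}, a given remaining $\ell$ embeds in none of them with probability at most $\exp(-cshX_0/R)$, where $c>0$ depends only on $n$. So some draw with
\[
s\ll\frac{R\log D}{hX_0}\ple D^{(n+1)(n+2)/4-1/2}X_0^{-1}=D^{\vartheta_n}
\]
represents all the remaining lattices.
\end{proof}

\section{Products of Inert Primes}\label{sec:inert}

In view of Lemma \ref{maximal}, a lower bound requires many admissible integers a little below $\sqrt D$. We use two known theorems.

\smallskip
\noindent\emph{Burgess} \cite{Burgess}: for each $\kappa>0$ there is $c>0$ such that $\sum_{m\le y}\chi(m)\ll_\kappa yD^{-c}$ whenever $y\ge D^{1/4+\kappa}$. (Splitting the sum into classes modulo $8$ reduces this to a square-free modulus.)

\smallskip
\noindent\emph{Bleichenbacher} (see \cite{LP}): if $\mathcal S\subseteq(0,\infty)$ is open and closed under addition, $v\notin\mathcal S$ and $0<w\le v$, then $\int_{\mathcal S\cap(0,w)}dt/t\le w/v$.

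\smallskip
The first theorem was used to produce many inert primes by Pollack \cite{Pollack}. The second was applied to integers with restricted prime factors by Granville, Koukoulopoulos and Matom\"aki \cite{GKM}.

\begin{Lem}\label{inert}
Fix $u\in[0.499,\,0.5]$ and $\eps>0$. If $D$ is large, there are at least $D^{u-\eps}$ admissible integers up to $D^u$.
\end{Lem}

\begin{proof}
We may take $\eps\le0.002$. Suppose that the assertion fails along a sequence $D\to\infty$. Put $z=D^{1/(\log\log D)^2}$. Call $y=2^jz\le D$, with $j\ge0$, \emph{heavy} if $(y,2y]$ contains at least $y/\log^2D$ inert primes. Let $\mathcal T$ be the set of $\log_Dy$ with $y$ heavy.

No sum of elements of $\mathcal T$, repetitions allowed, lies in $[u-3\eps/4,\,u-\eps/4]$. Indeed, if $y_1,\dots,y_m$ gave such a sum, then $m\le(\log\log D)^2$. Choosing distinct inert primes in the intervals $(y_i,2y_i]$, we would get at least
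\[
\frac{y_1\cdots y_m}{m!\,(2\log^2D)^m}>D^{u-\eps}
\]
admissible integers not exceeding $2^my_1\cdots y_m\le D^u$.

In particular $\mathcal T\subseteq[\eps/2,1]$. Let $\mathcal T'$ be the open $\eps^2/10$-neighborhood of $\mathcal T$, and $\mathcal S$ the semigroup it generates. Then $v:=u-\eps/2$ is not in $\mathcal S$, because a representation of $v$ would have at most $2/\eps$ terms. The intervals that are not heavy contribute $o(1)$ to the sum of $1/p$ over inert primes, and $\mathcal T'$ has a bounded number of components. So Mertens' theorem gives, for $0\le\alpha<\beta\le1/2$,
\[
\sum_{\substack{p>z\text{ inert}\\ D^\alpha<p\le D^\beta}}\frac1p\le\int_{\mathcal S\cap(\alpha,\beta)}\frac{dt}t+o(1).
\]
Put $w=0.2501$. Let $a$ and $b$ be the values of the left side for $(\alpha,\beta)=(0,v/4)$ and $(v/4,w)$. Since $v\ge0.498$, Bleichenbacher's theorem gives
\begin{equation}\label{ab}
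a+b<0.503.
\end{equation}
If $v/4<t<v/3$, then $t$ and $t'=v-2t\in(v/3,v/2)$ are not both in $\mathcal S$, and $|dt'/t'|\ge|dt/t|$. Hence the complement of $\mathcal S$ in $(v/4,v/2)$ has $dt/t$-measure at least $\log(4/3)$, and
\begin{equation}\label{b}
b\le\log(3/2)+\log(2w/v)+o(1)<0.41.
\end{equation}

Now let $\chi'$ be completely multiplicative, with $\chi'(p)=1$ for $p\le z$ and $\chi'(p)=\chi(p)$ for $p>z$. Then $\chi'=g*\chi$, where $g$ is multiplicative, $0\le g(p^j)\le2$, and $g(p^j)=0$ for $p>z$. Put $x=D^w$ and $\kappa=(w-1/4)/2$. Burgess's bound and Rankin's trick give
\begin{align*}
\frac1x\Big|\sum_{m\le x}\chi'(m)\Big|
&\ll D^{-c}\sum_{q\le D^\kappa}\frac{g(q)}q+\sum_{q>D^\kappa}\frac{g(q)}q\\
&\le\big(D^{-c}+D^{-\kappa/\log z}\big)\sum_q\frac{g(q)}{q^{1-1/\log z}}=o(1),
\end{align*}
since the last sum is $O(\log^6D)$. Only $o(x)$ integers $m\le x$ are divisible by a ramified prime exceeding $z$, or by the square of a prime exceeding $z$. Let $\omega(m)$ be the number of inert primes in $(z,D^{v/4}]$ dividing $m$. We conclude that for at least $(1/2-o(1))x$ integers $m\le x$, either $\omega(m)$ is odd or $m$ has an inert prime factor in $(D^{v/4},x]$.

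The indicator of ``$\omega$ is odd'' is at most $\omega-2\binom\omega2+4\binom\omega3$. The means of $\omega$ and $\binom\omega3$ over $m\le x$ are at most $a$ and $a^3/6$. The mean of $\binom\omega2$ is $a^2/2+o(1)$, since $D^{v/2}=o(x)$. Therefore
\[
\tfrac12-o(1)\le a+b-\big(a^2-\tfrac23a^3\big).
\]
By \eqref{ab} and \eqref{b} this forces $0.089<a<0.503$, and then $a^2-\frac23a^3>0.007$. So the right side is less than $0.496$, a contradiction.
\end{proof}

For the rest of the paper let $n\ge500$ and $r=n+1$, and put
\[
u=\frac n{2n+2}+\frac{220}{n^2},\qquad X=D^u,\qquad M=D^{n(n+1)/4}X^n.
\]
Then $0.499<u<1/2$. Let $\cF$ be the set of classes of maximal lattices of rank $n$ and volume at most $X$. Lemmas \ref{count} and \ref{inert} give
\begin{equation}\label{F}
\#\cF\pge M.
\end{equation}

\section{Pairs of Hermitian Lattices}\label{sec:pairs}

We now study how two members of $\cF$ can lie in one integral lattice.

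\begin{Def}
A lattice $\ell\in\cF$ is \emph{balanced} if its sublattices of ranks $3,\dots,n-2$ all have volume greater than $D$, and its sublattices of rank $n-1$ all have volume greater than $D^{1-7/n}$.
\end{Def}

\begin{Lem}\label{balanced}
All but $\ple MD^{-1/2}$ members of $\cF$ are balanced.
\end{Lem}

\begin{proof}
Let $y\le D$. We count the $\ell\in\cF$ having a primitive sublattice $Y$ of rank $a$ with $d(Y)\le y$. Put $Y'=\ell\cap Y^\perp$ and $c=\min(a,n-a)$. The module $\ell/(Y\perp Y')$ injects into both $Y^\#/Y$ and $Y'^\#/Y'$. Hence it is generated by $c$ elements, its order is at most $d(Y)^2$, and $d(Y')\le yX$. Given $Y$ and $Y'$, there are thus at most $(y^4X^2)^c\le D^{5c}$ choices for $\ell$. By Lemma \ref{count} the total is
\[
\ple M\cdot D^{-a(n-a)/2+5c}\,y^nX^{-a}.
\]
Write the factor after $M$ as $D^e$. For $y=D$ and $c\ge3$,
\[
e\le n-\tfrac12c(n-c-10)\le n-\tfrac32(n-13).
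\]
For $y=D$ and $a=n-2$, we have $e=12-u(n-2)$. For $y=D^{1-7/n}$ and $a=n-1$, we have $e=(n-3)/2-u(n-1)$, where $u(n-1)>n/2-1$. In every case $e<-1/2$.
\end{proof}

\begin{Def}
A balanced lattice $\ell$ is \emph{exceptional} if some integral lattice contains copies of $\ell$ and of a balanced lattice $\ell'$ that are not orthogonal and satisfy $\dim(E\ell\cap E\ell')\le n-2$.
\end{Def}

\begin{Lem}\label{exceptional}
There are $O(D^{60n})$ classes of exceptional lattices.
\end{Lem}

\begin{proof}
Let $\ell,\ell'$ be as in the definition, with volumes $d,d'$. Note that $dd'\le D$. Let $P,P'$ be the orthogonal projections onto $V=E\ell$ and $V'=E\ell'$, and put $A=PP'|_V$. This operator is self-adjoint, with eigenvalues in $[0,1]$. We claim that each eigenvalue has multiplicity at most $2$.

The eigenspace for $1$ is $V\cap V'$. By \eqref{submod}, $d(\ell\cap\ell')\le dd'\le D$. Since $\ell$ is balanced, $\dim(V\cap V')\le2$.

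The eigenspace for $0$ is spanned by $Y=\ell\cap V'^\perp$. This lattice and $Y'=\ell'\cap V^\perp$ have the same rank, which is less than $n$. Let $\ell_0$ and $\ell_0'$ be the projections of $\ell$ to $Y^\perp$ and of $\ell'$ to $Y'^\perp$. The form $H$ pairs them integrally and nondegenerately. So orthogonal projection maps $\ell_0$ onto a sublattice of finite index in $\ell_0'^\#$, and it does not increase volume. Thus $d(\ell_0)d(\ell_0')\ge1$, that is, $d(Y)d(Y')\le dd'\le D$. Since both lattices are balanced, $\rank Y\le2$.

For the other eigenvalues, choose bases of $\ell$ and $\ell'$ localized at a prime $p$. Let $G,G'$ be their Gram matrices and $C$ the matrix of inner products between them. Up to a $p$-adic unit,
\[
\det\begin{pmatrix}tG&C\\ C^*&G'\end{pmatrix}=dd'\det(t-A).
\]
Hence $dd'\det(t-A)\in\Z[t]$. A primitive irreducible factor other than $t$ and $t-1$ has all its roots in $(0,1)$, so its leading coefficient is not $\pm1$. Since $dd'$ is cube-free, Gauss's lemma shows that this factor occurs at most twice. The claim follows.

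Every nonzero vector of $\ell^\#$ is orthogonal to a primitive sublattice of $\ell$ of rank $n-1$, and so has norm at least $D^{1-7/n}/d\ge D^{1/2-7/n}$. The dual of the $\Z$-lattice $(\ell,\operatorname{Re}H)$ is $(2/\sqrt{-D})\,\ell^\#$. By the transference theorem, the vectors of a Minkowski reduced $\Z$-basis of $\ell$ have norms $\ll D^{1/2+7/n}$. Fix such bases of $\ell$ and $\ell'$, and consider the alternating form
\[
\psi(x,y)=\Tr_{E/\Q}\big(H(x,y)/\sqrt{-D}\big).
\]
Its values on the $4n$ basis vectors are integers of size $O(D^{7/n})$. Fewer than $8n^2$ of them determine the others, so there are $O(D^{56n})$ possibilities for these values. They determine the rational matrix of $A$, because $P$ and $P'$ are also the projections with respect to $\psi$.

By the claim, $V$ is generated as an $E[A]$-module by two vectors $x_1,x_2$. This amounts to the nonvanishing of some $n\times n$ minor formed from the $A^ix_j$, which is a polynomial of degree $n$ in the coordinates of $x_1,x_2$. So we may take these coordinates in $\{0,\dots,n\}$. The vectors $\sqrt{-D}\,x_j\in\ell$ then have length $O(D)$, and hence coordinates $O(D)$ in the reduced basis. There are $O(D^{4n})$ possibilities for all these coordinates.

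The vectors $A^ix_j$ and $A^i\sqrt{-D}\,x_j$ span $V$ over $\Q$. Our data therefore determine the matrix of multiplication by $\sqrt{-D}$. This matrix and $\psi$ determine the Hermitian lattice $\ell$.
\end{proof}

\begin{Lem}\label{cluster}
Let $\ell_1,\dots,\ell_s$ be distinct sublattices of an integral lattice, all balanced and none exceptional. They can be divided into mutually orthogonal families such that each family with more than one member lies in a maximal lattice of rank $n+1$ and volume at most $D^{7/n}$.
\end{Lem}

\begin{proof}
The spaces $V_i=E\ell_i$ are distinct, since the $\ell_i$ are maximal. Any two are orthogonal or meet in dimension $n-1$. Two hyperplanes of $V_i$ have nonzero intersection, so non-orthogonality is an equivalence relation. We take its classes as the families.

Let $\ell_1,\ell_2$ be in one family. Then $\ell_1+\ell_2$ has rank $n+1$, and by \eqref{submod} its volume is at most $X^2/D^{1-7/n}\le D^{7/n}$. Suppose that a third member $\ell_3$ is not contained in $V_1+V_2$. Then $\ell_3\cap(\ell_1+\ell_2)$ has rank $n-1$, and \eqref{submod} gives
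\[
d(\ell_1+\ell_2+\ell_3)\le D^{7/n}X/D^{1-7/n}<1,
\]
which is impossible. So the family generates an integral lattice on $V_1+V_2$. We enlarge it to a maximal one.
\end{proof}

\section{Hermitian Lattices of Rank $n+1$}\label{sec:theta}

For a maximal lattice $K$ of rank $r=n+1$, let $\eta(K)$ be the number of its primitive sublattices of rank $n$ and volume at most $X$. Put
\[
\tau=X/\sqrt D,\qquad\lambda=h\tau^r.
\]
Then $D^{-1/(2r)}\le\tau\le1$, and $\lambda\ge D^{220/n}$ for large $D$. We shall show that $\eta(K)\ll\lambda$ with very few exceptions.

Let $K$ run through a genus of maximal lattices of rank $r$ and volume $\delta\le X$. Denote by $\Av$ the mean over this genus, with weights proportional to $1/\#\operatorname{Aut}K$. Put $Z=X/\delta\ge1$ and, for any lattice $T$,
\[
\theta_T(K)=\sum_{x\in K^\#\otimes T}e^{-2\pi H(x)/Z},\qquad
\Theta(K)=\sum_{\fa\in\Cl}\big(\theta_\fa(K)-1\big).
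\]
The sublattices counted by $\eta(K)$ correspond to the primitive sublattices $N\subset K^\#$ of rank one with $d(N)\le Z$. For one class $\fa$ the lattice $N\otimes\fa$ is free, with a generator of norm $d(N)$. Hence
\begin{equation}\label{eta}
\eta(K)\le e^{2\pi}\Theta(K).
\end{equation}

We state the Siegel--Weil formula \cite{Weil} in the form that we need. A \emph{pair} for $T$ consists of a primitive sublattice $S\subseteq T$ and a Hermitian form $B:ES\times ES\to E$, possibly indefinite or degenerate. Let $Q$ be the quadratic form of $H\otimes B$ on $K^\#\otimes S$, and let $G(S,B)$ be the mean of the periodic function $e^{2\pi iQ(x)}$ on this lattice. Put
\[
F(S,B)=\frac{G(S,B)}{\operatorname{covol}(K^\#\otimes S)}\int_{(K^\#\otimes S)\otimes\mathbb R}e^{-2\pi H(x)/Z-2\pi iQ(x)}\,dx,
\]
with $F=1$ for $S=0$. This depends only on the genus of $K$. If $r>2\rank T$, then
\begin{equation}\label{SW}
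\Av\,\theta_T=\sum_{(S,B)}F(S,B),
\end{equation}
and the series converges absolutely. It is Weil's Eisenstein--Siegel series, the term $F(S,B)$ being the adelic integral attached to the subspace $ES$ and the form $B$.

Let $\rho=\rank S$, and let $b_1,\dots,b_\rho$ be the eigenvalues of $B$ relative to $H$. With $\sigma=Z/\sqrt D=\tau/\delta$, evaluation of the Gaussian integral gives
\begin{equation}\label{Fformula}
F(S,B)=(\delta\sigma^r)^\rho\,d(S)^{-r}\,G(S,B)\prod_{m=1}^\rho(1+iZb_m)^{-r}.
\end{equation}
Let $\nu$ be the index in $S$ of $\{s\in S:\sqrt{-D}\,B(s,S)\subseteq\frakO\}$. Then
\begin{equation}\label{Gauss}
|G(S,B)|\le\nu^{-n/2}.
\end{equation}
To see this, factor $G(S,B)$ over the primes $p$ and over orthogonal summands. By Lemma \ref{maximal}, $K^\#\otimes\Z_p$ has a unimodular orthogonal summand $\Lambda$ of rank at least $n$. The radical modulo $\Z_p$ of $\Tr(H\otimes B)$ on $\Lambda\otimes S$ has index $\nu_p^{\rank\Lambda}$, where $\nu_p$ is the $p$-part of $\nu$. The square of the absolute value of a normalized quadratic Gauss sum is at most the inverse of this index. The other summand contributes a factor of absolute value at most $1$.

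We apply \eqref{SW} to $T=\fa_1\perp\dots\perp\fa_j$ with $\fa_i\in\Cl$, for which $\theta_T=\theta_{\fa_1}\cdots\theta_{\fa_j}$. For $J\subseteq\{1,\dots,j\}$, let $\pi_J$ be the corresponding coordinate projection of $T$.

\begin{Def}
A pair $(S,B)$ \emph{splits along} $J$ if $\pi_J$ preserves $S$ and is self-adjoint for $B$. A primitive sublattice $W\subseteq T\perp T$ \emph{splits along} $J$ if $\pi_J\oplus\pi_J$ preserves it. Either object is \emph{connected} if it splits along no nonempty proper subset.
\end{Def}

The next lemma shows that a connected object leaves essentially one of the $j$ ideal classes free.

\begin{Lem}\label{connected}
For $1\le j\le n$,
\[
\sum_{\fa_1,\dots,\fa_j\in\Cl}\ \sum_W d(W)^{-5j}\ll h,
\]
where $W$ runs over the connected primitive sublattices of rank $j$ in $T\perp T$.
\end{Lem}

\begin{proof}
It suffices to show that there are $O(hR^{5j-2})$ terms with $d(W)\le R$. Write $T\perp T=N_1\perp\dots\perp N_{2j}$, each $\fa_i$ occurring twice. For a set $I$ of $j$ coordinates, let $N_I$ be their sum and $W_I$ the projection of $W$ to $N_I$. Put $q_I=[N_I:W_I]$ if this index is finite, and $q_I=0$ otherwise. The Cauchy--Binet formula gives $d(W)=\sum_Iq_I$. Choose $I$ with $q=q_I$ maximal, so that $1\le q\le R$. Then $W$ is the graph over $W_I$ of a linear map with entries $\phi_{ab}:EN_a\to EN_b$, where $a\in I$ and $b\notin I$. By Cramer's rule each $\phi_{ab}$ has norm at most $1$.

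Fix $T$, $I$ and $q$. There are $O(q^j)$ choices for $W_I$. For $b\notin I$, the $b$-th component of the map is a vector of bounded norm in $\Hom(W_I,N_b)$. This lattice contains the unimodular lattice $\Hom(N_I,N_b)$ with index $q$, so it has $O(q)$ such vectors. Summing over $I$ and $q$, we find $O(R^{2j+1})$ lattices $W$ for each $T$.

If $\phi_{ab}\ne0$, then $q\phi_{ab}$ is a nonzero vector of norm at most $R^2$ in $\Hom(N_a,N_b)$. So the class $N_aN_b^{-1}$ contains an integral ideal of norm at most $R^2$, and there are $O(R^3)$ such classes. Join two indices in $\{1,\dots,j\}$ when they have coordinates $a,b$ with $\phi_{ab}\ne0$. This graph is connected because $W$ is. Choosing a spanning tree, we see that only $O(hR^{3(j-1)})$ tuples $(\fa_1,\dots,\fa_j)$ occur.
\end{proof}

\begin{Lem}\label{moments}
We have $\Av\Theta\ll\lambda$. If $k\le n/10$ is a positive even integer, then
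\[
\Av(\Theta-\Av\Theta)^k\ll\lambda^{k/2}D^{1/2}.
\]
\end{Lem}

\begin{proof}
For $T=\fa$, the pairs with $S\ne0$ are $(\fa,bH)$ with $b\in\Q$. If $b=a/c$ in lowest terms with $c>0$, then $c^2\mid\nu D$. As $-D$ is a fundamental discriminant, $\nu\ge c/2$. So \eqref{SW}, \eqref{Fformula} and \eqref{Gauss} give
\[
\Av\Theta\ll h\delta\sigma^r\Big(1+\sum_{c\ge1}\sum_{a\ne0}c^{-n/2}(Za/c)^{-2}\Big)\ll\lambda.
\]

Now let $T=\fa_1\perp\dots\perp\fa_j$. The sets along which a pair splits are closed under complements and intersections. Thus each pair is, in exactly one way, an orthogonal sum of connected pairs on the blocks of a partition of $\{1,\dots,j\}$. Since $F$ is multiplicative in orthogonal sums, \eqref{SW} shows that the joint cumulant of $\theta_{\fa_1},\dots,\theta_{\fa_j}$ is the sum of $F$ over the connected pairs. For $2\le j\le k$, the $j$-th cumulant of $\Theta$ is therefore
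\[
\kappa_j=\sum_{\fa_1,\dots,\fa_j}\ \sum_{(S,B)\text{ connected}}F(S,B),
\]
and $\rho\ge1$ in every term.

To a pair we attach the primitive sublattice of rank $j$
\[
W=\{(s,t)\in T\perp T:\ s\in S,\ H(t,s')=\sqrt{-D}\,B(s,s')\text{ for all }s'\in S\}.
\]
It determines the pair, and if it splits along $J$ then so does the pair. Since $T$ is unimodular, its projection to $ES$ is $S^\#$, and $T\cap S^\perp$ has volume $d(S)$. Now $W$ contains $0\oplus(T\cap S^\perp)$ primitively. The projection of $W$ orthogonal to this sublattice is the graph, over a sublattice of index $\nu$ in $S$, of a normal operator with eigenvalues $\sqrt{-D}\,b_m$. Hence
\[
d(W)=\nu\,d(S)^2\prod_{m=1}^\rho(1+Db_m^2).
\]
We have $10j\le n$ and $1+Z^2b_m^2\ge\sigma^2(1+Db_m^2)$. So \eqref{Fformula} and \eqref{Gauss} give
\begin{align*}
|F(S,B)|&\le(\delta\sigma^r)^\rho\Big(\nu\,d(S)^2\prod_m(1+Z^2b_m^2)\Big)^{-5j}\\
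&\le(\delta\sigma^{r-10j})^\rho\,d(W)^{-5j}\le\tau^{r-10j}\,d(W)^{-5j}.
\end{align*}
By Lemma \ref{connected}, $\kappa_j\ll\lambda\tau^{-10j}$. The $k$-th central moment is a sum of products of cumulants, taken over the partitions of $\{1,\dots,k\}$ without singletons. Such a partition has at most $k/2$ blocks, and $\lambda\ge1$. The moment is thus $\ll\lambda^{k/2}\tau^{-10k}$, and $\tau^{-10k}\le\tau^{-r}\le D^{1/2}$.
\end{proof}

Fix a constant $C\ge1$, depending only on $n$, such that $2e^{2\pi}\Av\Theta\le C\lambda$ for all the genera considered. Call a maximal lattice $K$ of rank $r$ \emph{rich} if $d(K)\le D^{7/n}$ and $\eta(K)>C\lambda$.

\begin{Lem}\label{rich}
Only $\ple MD^{-1/2}$ members of $\cF$ embed in a rich lattice.
\end{Lem}

\begin{proof}
A maximal lattice is primitive in any integral lattice containing it. So the number in question is at most the sum of $\eta(K)$ over the rich classes. Choose an even $k$ with $n/11\le k\le n/10$. Then $\lambda^{k/2}\ge D^{10}$. If $K$ is rich, \eqref{eta} gives $\Theta(K)\ge2\Av\Theta$ and $\Theta(K)\gg\lambda$, whence
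\[
\eta(K)\ll\lambda^{1-k}(\Theta(K)-\Av\Theta)^k.
\]
By Lemma \ref{count} there are $\ple D^{r(r+1)/4+8}$ classes of rank $r$ and volume at most $D^{7/n}$. The weights in each genus are comparable to one another. Summing over the genera and applying Lemma \ref{moments}, we obtain
\[
\sum_{K\text{ rich}}\eta(K)\ple D^{r(r+1)/4+17/2}\lambda^{1-k/2}\le\lambda D^{r(r+1)/4-3/2}.
\]
Finally, $\lambda D^{r(r+1)/4}=hXM\ple DM$.
\end{proof}

\section{Minimal Rank of $n$-Universal Hermitian Lattices}\label{sec:main}

\begin{Thm}\label{main}
Let $n\ge500$ and $\eps>0$. For every imaginary quadratic field $E$, of discriminant $-D$,
\[
D^{\vartheta_n-220/n^2-\eps}\ll u_n(E)\ll D^{\vartheta_n+\eps},
\qquad\vartheta_n=\frac{n^2+3n-2}4+\frac1{2n+2}.
\]
The implied constants depend only on $n$ and $\eps$.
\end{Thm}

\begin{proof}
The upper bound is Theorem \ref{upper}. Let $\cF_0$ consist of the members of $\cF$ that are balanced, are not exceptional, and embed in no rich lattice. Since $M\ge D^{n^2/4}\ge D^{125n}$, Lemmas \ref{balanced}, \ref{exceptional} and \ref{rich} show that $\#(\cF\setminus\cF_0)\ple MD^{-1/2}$. So $\#\cF_0\pge M$ by \eqref{F}.

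Let $L$ be $n$-universal, and choose in $L$ one copy of each member of $\cF_0$. Divide these copies into families by Lemma \ref{cluster}. A family with more than one member lies in a maximal lattice $K$ of rank $r$ with $d(K)\le D^{7/n}$, and $K$ is not rich. Hence every family has at most $C\lambda$ members. The families are mutually orthogonal, so
\[
\rank L\ge\frac{\#\cF_0}{C\lambda}\pge\frac M\lambda
=\frac{\sqrt D}{h}\cdot\frac{D^{n(n+3)/4}}{X}\pge D^{\vartheta_n-220/n^2}.\qedhere
\]
\end{proof}

\begin{Rmk}
The lower bound in \eqref{old} holds for every $n$. By Lemma \ref{count}, there are $\pge D^{n(n+1)/4}$ unimodular classes of rank $n$ that are not orthogonal sums, and each is an orthogonal component of every $n$-universal lattice. So the formula in the abstract holds for all $n\ge2$ with a suitable absolute constant, although its content lies in large $n$.
\end{Rmk}

\begin{Rmk}
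Suppose that a finite set of integral lattices of rank $n$ gives a criterion for $n$-universality, in the manner of the Fifteen Theorem. The orthogonal sum of its members is then $n$-universal. For $n\ge500$, such a set therefore has $\gg D^{\vartheta_n-220/n^2-\eps}$ members.
\end{Rmk}

\end{document}
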